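\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Hydrodynamic origin of the low-dimensional structure in dripping faucets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potential picture of the dripping faucet is derived from three-dimensional fluid mechanics. We prove that the drop mass and the position of its center of mass define an exact potential near every stable pendant drop without overhang, including the critical one. Near the critical drop, the center of mass of a Navier--Stokes flow is shown to obey a closed limit equation, with no assumption of slenderness or axial symmetry of the flow. Low viscosity gives Newton's equation, with an inertia strictly larger than the drop mass. High viscosity gives an overdamped equation. In between, the friction has a memory which no damping constant can reproduce. For narrow nozzles we also obtain the coefficients of the potential explicitly.
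\end{abstract}

A dripping faucet has infinitely many degrees of freedom, yet its return maps look almost one-dimensional. Since the work of Shaw \cite{shaw}, this has been modeled by a growing mass on a spring. Simulations of one-dimensional approximations to the fluid equations later reproduced long sequences of drops \cite{fik,apb} and led to a better mass-spring model \cite{kf}. Kiyono, Katsuyama, Masunaga and Fuchikami \cite{kkmf} then observed in such simulations that the potential energy is roughly a function $U(m,z)$ of the mass $m$ and the position $z$ of the center of mass. Its graph has a valley and a ridge which merge at the critical mass, and the attractor is stretched near this point. They proposed the equation
\begin{equation}
m\ddot z=-\partial_zU-(\gamma+Q)\dot z,\qquad \dot m=Q, \label{old}
\end{equation}
with flow rate $Q$ and damping constant $\gamma$.

The closest later work is that of Coullet, Mahadevan and Riera \cite{cmr}. They used a damped particle in a cubic potential, with coefficients fitted to a one-dimensional simulation. They also questioned the use of $z$, since different shapes can share a center of mass. Slow passage through a fold is known to produce Riccati and Painlev\'e equations for ordinary differential equations \cite{hab,chiba}, and the latter has been obtained formally for a collapsing star \cite{chav}. There is also a rigorous theory of viscous flow near stable capillary surfaces \cite{gty}. To our knowledge, however, neither $U$ nor an equation for $z$ has been derived from the Navier--Stokes equations.

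Here we give such a derivation. Result 1 constructs $U$ and explains why $z$ is a good variable. Result 2 is the equation of motion near the critical drop, and it corrects both the inertia and the friction in Eq.~(\ref{old}). Result 3 evaluates the potential for narrow nozzles. Two technical steps are proved in the notes \cite{noteA,noteB}.

We take the density, surface tension and gravitational acceleration to be 1. Let $y$ be the depth below the nozzle exit $D$, a disc of radius $a$, and let $r$ be the distance from its axis. A \emph{drop} is an open set $\Omega\subset\{y>0\}$ with Lipschitz boundary whose closure meets the plane $y=0$ exactly in $\overline D$. All drops lie in one fixed ball, which may be arbitrarily large. They need not be symmetric or connected. With $S$ the free surface and $n$ its outward normal, put
\[
m=|\Omega|,\qquad z=\frac1m\int_\Omega y,\qquad E(\Omega)=|S|-mz .
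\]
The letters $C$ and $c_0$ denote positive constants, and $\sd$ is the symmetric difference of sets.

Let $\Omega_*$ be an axisymmetric static drop, with surface $\Sigma_*$ and values $(m_*,z_*)$. The sum of its principal curvatures is $H=p_*+y$. Write $n_r=\sin\psi$ and $n_y=\cos\psi$, and let $s$ be the arclength from the apex to the rim. We assume that there is \emph{no overhang}: $n_r>0$ everywhere except at the apex, the rim included. The second variation of the energy under a normal displacement $f\in H^1_0(\Sigma_*)$ is
\[
I(f)=\int_{\Sigma_*}fLf,\qquad L=-\Delta-|\mathrm{II}|^2-n_y,
\]
where $\mathrm{II}$ is the second fundamental form. The drop is \emph{stable} if $I(f)\ge0$ whenever $\int f=0$. A stable drop is \emph{critical} if equality holds for some such $f\ne0$, called a neutral mode. Classical computations find a critical drop without overhang at the maximum static mass for $a$ up to about $3.2$ \cite{static}.

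\medskip\noindent
\textbf{Result 1.} \emph{Let $\Omega_*$ be stable and without overhang. For $(m,z)$ near $(m_*,z_*)$, the energy has a unique minimizer $\Omega_{m,z}$ among the drops with these values of $m$ and $z$ and with $|\Omega\sd\Omega_*|$ below a fixed small bound. The minimizer is axisymmetric, and $U(m,z)=E(\Omega_{m,z})$ is analytic.}

\emph{If $\Omega_*$ is critical, its neutral mode $\varphi$ is unique up to a factor and can be normalized by $\int y\varphi=m_*$. For $z-z_*=O(\eta)$ and $m-m_*=O(\eta^2)$,}
\begin{equation}
-\partial_zU=\alpha(z-z_*)^2+\beta(m-m_*)+O(\eta^3), \label{fold}
\end{equation}
\emph{where $\alpha=-\frac12\partial_z^3U(m_*,z_*)$ and, with $\psi_*$ the angle at the rim,}
\begin{equation}
\beta=\frac{2m_*}{3m_*-\pi a^3\tan\psi_*}>\frac23,\qquad 0<\psi_*<\frac\pi2 . \label{beta}
\end{equation}
\emph{If $m_*$ is a strict local maximum of the static mass, a valley and a ridge of $U$ merge at $(m_*,z_*)$.}
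\medskip

We first show that every neutral mode moves the center of mass. As in the classical stability theory \cite{wente}, we use the displacements generated by symmetries. Horizontal translation gives $L(n_r\cos\vartheta)=0$, where $\vartheta$ is the azimuth. Since $n_r>0$ up to the rim, Sturm comparison gives $I>0$ on the first azimuthal harmonic, and hence on all higher ones. A neutral mode $\varphi$ is therefore axisymmetric. It satisfies $L\varphi=c$ for a constant $c$. Vertical translation and dilation give $Ln_y=-1$ and $L(\mathbf r\cdot n)=-p_*-2y$, where $\mathbf r$ is measured from the center of $D$. Green's formula, with $\int n_y=\pi a^2$ and $\int\mathbf r\cdot n=3m_*$, yields
\begin{equation}
ca=-2n_y\varphi_s,\qquad 2\int y\varphi+3m_*c=-2\pi a^2n_r\varphi_s, \label{green}
\end{equation}
where the right sides are evaluated at the rim.

A nonzero axisymmetric solution of $Lf=0$ has at most one interior zero. Otherwise, a combination of its restrictions to the first two nodal regions would be a neutral mode vanishing near the rim. This is impossible by uniqueness for the equation $L\varphi=c$.

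Now choose the sign of $\varphi$ so that $c\ge0$. If $c=0$, then $\varphi$ changes sign exactly once, because its mean is zero. If $c>0$, the restriction of $\varphi$ to a component of $\{\varphi<0\}$ has $I<0$, so stability allows only one component. Suppose that it reaches neither the apex nor the rim. Then $\varphi\ge0$ at the apex and $\varphi_s\le0$ at the rim, where (\ref{green}) gives $n_y>0$. The solution $f=\varphi+cn_y$ of $Lf=0$ is thus positive at both ends. Its zeros are simple and at most one in number, so it has none. But then $I(\varphi)=\int f^2|\nabla(\varphi/f)|^2>0$, a contradiction.

In both cases $\varphi$ changes sign at a single depth $y_0$, and so
\[
\int y\varphi=\int(y-y_0)\varphi\ne0 .
\]
This holds for every neutral mode, so they span at most one dimension. Moreover, by compactness,
\begin{equation}
I(f)\ge c_0\|f\|_{H^1}^2\qquad\mbox{if}\quad\int f=\int yf=0 . \label{gap}
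\end{equation}
Normalize $\varphi$ anew by $\int y\varphi=m_*$, and put $\beta=-c$. Then $\varphi\le0$ near the rim, so $\varphi_s\ge0$ there. The second identity in (\ref{green}) gives $\beta\ge2/3$. The first then gives $n_y>0$ and $\varphi_s=\beta a/(2\cos\psi_*)$, and substitution proves (\ref{beta}).

We define $\Omega_{m,z}$ by solving $H=p+By$ for a pinned surface and two constants $p,B$, with $m$ and $z$ prescribed. It is a static drop in an effective gravity $B$, a device used for bouncing drops in Ref.~\cite{mb}. The linearized problem is Fredholm of index zero in H\"older spaces, and it is injective by (\ref{gap}). The implicit function theorem gives an analytic family of axisymmetric solutions, and their profile equation continues them smoothly past the rim. The first variation is $dU=p\,dm+(B-1)\,d(mz)$, so
\begin{equation}
\partial_zU=(B-1)m,\qquad \partial_mU=p+(B-1)z . \label{dU}
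\end{equation}
At a critical drop, the $z$-derivatives of the surface, of $p$ and of $B$ are $\varphi$, $-\beta$ and $0$, since these solve the linearized problem. Hence $\partial_zU=\partial_z^2U=0$ and $\partial_m\partial_zU=-\beta$ there, which is (\ref{fold}). The static drops, $\partial_zU=0$, form an analytic curve $m=m_{\rm e}(z)$, along which $\partial_z^2U$ has the sign of $m_{\rm e}'$. This gives the valley and the ridge.

It remains to compare a general drop $\Omega$ with the drop $\Omega^\circ=\Omega_{m,z}$ that has the same $m$ and $z$. Let $\chi,\chi^\circ$ be their indicator functions and $\Sigma$ the surface of $\Omega^\circ$. Let $d$ be the signed distance from the continued surface $\Sigma$, positive outside and smoothly truncated far from $\Sigma$. Choose a smooth field $\xi$, depending smoothly on $(m,z)$, with $\xi=(1-d^2)\nabla d$ near $\Sigma$ and $|\xi|\le1-c_0d^2$ everywhere. Following the relative energy method \cite{fh}, set
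\[
T=\int_S(1-\xi\cdot n),\qquad W=\int|\chi-\chi^\circ|\,|d|,\qquad \E=E(\Omega)-U(m,z).
\]
From the definitions,
\begin{equation}
\int_S\left(|n-\xi|^2+d^2\right)\le CT,\qquad |\Omega\sd\Omega^\circ|\le CW^{1/2}. \label{control}
\end{equation}
We claim that, when $|\Omega\sd\Omega_*|$ is small,
\begin{equation}
T+W\le C\E . \label{coer}
\end{equation}
This completes Result 1. Related minimality theorems for other constraints appear in Ref.~\cite{afm}.

To prove the claim, use the divergence theorem and the two constraints to write
\begin{equation}
\E=T+\int(\chi-\chi^\circ)(\nabla\cdot\xi-p-By). \label{ident}
\end{equation}
The last factor is $-Pd+O(d^2)$, where $P=|\mathrm{II}|^2+Bn_y+2$ is evaluated on $\Sigma$. If (\ref{coer}) fails, there is a sequence of drops with $|\Omega\sd\Omega_*|\to0$, $\varepsilon^2=T+W>0$ and $\limsup\E/\varepsilon^2\le0$. Since $W\to0$ and $T\le\E+CW$, we have $\varepsilon\to0$. The surfaces $\Sigma$ converge smoothly to $\Sigma_*$, and we identify functions on them. We attach the continuation of $\Omega^\circ$ above $y=0$ to both drops, which changes neither $T$ nor $W$.

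Fix a small $\delta>0$. Constants depend on $\delta$ only where indicated. By (\ref{control}) and the relative isoperimetric inequality on either side of $\Sigma_*$, the part of $\Omega\sd\Omega^\circ$ outside the tube $|d|<\delta$ has volume at most $C_\delta\varepsilon^3$. For $\sigma$ on the continued surface, let $f(\sigma)$ be the integral of $\chi-\chi^\circ$ along the normal segment $|d|<\delta$ through $\sigma$. An upward jump of $\chi$ on this segment occurs only where $1-\xi\cdot n\ge1$. By the area formula, the number of upward jumps has integral at most $C\varepsilon^2$ over $\sigma$. On a segment with no upward jump, $\chi$ is monotone and $\int|\chi-\chi^\circ||d|=f^2/2$. On the others, both quantities are at most $\delta^2$. Therefore, up to errors $O(\delta\varepsilon^2)+o(\varepsilon^2)$,
\begin{equation}
W=\frac12\int f^2,\qquad \E=T-\frac12\int Pf^2 . \label{quad}
\end{equation}

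Let $S'$ be the part of $S$ in the tube which lies on monotone segments and has $n\cdot\nabla d\ge1-\delta$. The rest of $S$ in the tube has area at most $C_\delta\varepsilon^2$, because downward jumps outnumber upward ones by at most one on each segment. The surface $S'$ projects one-to-one onto a set $\Sigma'$, and $d=f$ on $S'$. The complement of $\Sigma'$ has area $o(1)$, since segments with no jump have $|f|=\delta$.

Let $n_\parallel$ be the part of $n$ orthogonal to $\nabla d$. By the divergence theorem in the coordinates $(\sigma,d)$, the distributional gradient of $f$ is the projection of the measure $-n_\parallel dS$, up to factors $1+O(\delta)$. It is thus the sum of a function $A$, coming from $S'$, and a measure of mass at most $C_\delta\varepsilon^2$. On $S'$ we have $1-\xi\cdot n\ge\frac12|n_\parallel|^2+(1-\delta)d^2$, so
\begin{equation}
T\ge(1-C\delta)\int_{\Sigma'}\left(\tfrac12|A|^2+f^2\right). \label{lower}
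\end{equation}
Apply the two-dimensional inequality $\|f-\bar f\|_{L^2}\le C\int|\nabla f|$ on regular cells of diameter $\rho$. It shows that $f/\varepsilon$ differs from its cell averages by $C\rho+o(1)$ in $L^2$. A subsequence of $f/\varepsilon$ therefore converges strongly in $L^2$ to some $g$, and $A/\varepsilon$ converges weakly to $\nabla g$. Beyond the rim $f=0$ on $\Sigma'$, so $g\in H_0^1(\Sigma_*)$. The constraints give $\int g=\int yg=0$.

Now (\ref{quad}) and (\ref{lower}) imply $I(g)\le C\delta$, so $\int g^2\le C\delta$ by (\ref{gap}). Then (\ref{quad}) gives $1=(T+W)/\varepsilon^2\le C\delta+o(1)$. This is false for small $\delta$, and (\ref{coer}) is proved.

We turn to the moving liquid, with viscosity $\nu$ and velocity $u$. On $D$ we prescribe $u=QY$, where $Y=b(r)e_y$ is a fixed smooth field with $b(a)=0$ and $\int_Db=1$, for example Poiseuille flow. Put $w=u-QY$ and let $e(u)$ be the rate of strain. For a smooth divergence-free field $X$, the virtual work of surface tension and gravity is
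\[
F(\Omega,X)=\int_Sn\cdot(\nabla X)n+\int_\Omega X_y .
\]
Integration by parts in the free-surface Navier--Stokes equations gives the balances of mass, momentum and energy:
\begin{align}
\frac{d}{dt}\int_\Omega k&=\int_\Omega u\cdot\nabla k+Q\int_Dbk, \label{mass}\\
\frac{d}{dt}\int_\Omega u\cdot X+2\nu\int_\Omega e(u):e(X)&=\int_\Omega u\cdot(\nabla X)u+F(\Omega,X), \label{mom}\\
\frac{d}{dt}\Big(\frac12\int_\Omega|w|^2+E\Big)+2\nu\int_\Omega e(u):e(w)&\le-Q\int_\Omega w\cdot(\nabla Y)w-QF(\Omega,Y). \label{en}
\end{align}
Here $k$ is any smooth function and $X$ is any smooth divergence-free field vanishing on $D$. By a \emph{flow} we mean a family of drops $\Omega(t)$, continuous in measure, with velocities $u\in H^1(\Omega(t))$ of finite energy and dissipation, which satisfies the inflow condition and (\ref{mass})--(\ref{en}) integrated from time 0. Classical solutions are included, but no bounds on curvature or higher derivatives are used.

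The equation of motion contains one function, determined by the critical drop alone. Let
\[
\V=\{X\in H^1(\Omega_*):\ \nabla\cdot X=0,\ \ X=0\mbox{ on }D,\ \ X\cdot n=\lambda(X)\varphi\mbox{ on }\Sigma_*\}.
\]
The number $\lambda(X)=m_*^{-1}\int X_y$ is the velocity of the center of mass. Write $(\,\cdot\,,\cdot\,)$ for the product in $L^2(\Omega_*)$. By the Korn and Rellich theorems, the $L^2$ closure of $\V$ has an orthonormal basis $X_j\in\V$ with $2(e(X_j),e(X))=\gamma_j(X_j,X)$ for all $X\in\V$, where $0<\gamma_j\to\infty$. With $\lambda_j=\lambda(X_j)$, define
\begin{equation}
K(t)=\sum_j\lambda_j^2e^{-\gamma_jt},\qquad \frac1M=K(0),\qquad \frac1\Gamma=\int_0^\infty K(t)\,dt . \label{kernel}
\end{equation}

Consider a sequence of flows with an amplitude $\eta\to0$ and bounded viscosities $\nu>0$, such that $\nu\eta^{-1/2}\to\hat\nu\in[0,\infty]$. Take the time unit $\tau=\eta^{-1/2}$ if $\hat\nu<\infty$, and $\tau=\nu/\eta$ if $\hat\nu=\infty$. For fixed $q\ge0$ and $\mu_0$, let
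\[
t=\tau\theta,\qquad Q=q\eta^2/\tau,\qquad m=m_*+\eta^2(\mu_0+q\theta),\qquad z=z_*+\eta x_\eta(\theta).
\]
A prime on $x$ or $x_\eta$ denotes $d/d\theta$.

\medskip\noindent
\textbf{Result 2.} \emph{Let $\Omega_*$ be critical and without overhang. Suppose that the initial drops lie in the neighborhood of Result 1, that $x_\eta(0)\to x_0$, and that initially $\int|u|^2+\E=O(\eta^3)$. If $\hat\nu<\infty$, suppose also that $\eta^{-3/2}\chi u(0)$ has a weak $L^2$ limit $v_0$, as it always does along a subsequence. Put $\mathcal F=\alpha x^2+\beta(\mu_0+q\theta)$, and let $x$ solve $x(0)=x_0$ and}
\begin{align}
x'(\theta)&=\sum_j\lambda_j(v_0,X_j)e^{-\hat\nu\gamma_j\theta}+\int_0^\theta K\big(\hat\nu(\theta-\theta')\big)\mathcal F(\theta')\,d\theta' &&(\hat\nu<\infty), \label{volt}\\
\Gamma x'&=\mathcal F &&(\hat\nu=\infty). \label{ric}
\end{align}
\emph{On every interval $[0,\theta_1]$ on which $x$ and the flows exist, $x_\eta\to x$ uniformly and $|\Omega(t)\sd\Omega_{m,z}|=O(\eta^{3/2})$. For $\hat\nu=0$, Eq.~(\ref{volt}) reduces to}
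\begin{equation}
Mx''=\alpha x^2+\beta(\mu_0+q\theta). \label{pain}
\end{equation}
\emph{Furthermore, $m_*<M<\infty$, and the slope of $K$ at $0$ is $-\infty$.}
\medskip

The initial condition allows the other modes, including non-axisymmetric ones, to carry as much energy as the motion of $z$ itself. The point of the proof is that they still exert a negligible force on $z$.

To estimate that force, put $Z=2e(X)\xi-(\xi\cdot(\nabla X)\xi)\xi$. Then
\[
n\cdot(\nabla X)n=Z\cdot n+(n-\xi)\cdot(\nabla X)(n-\xi)-(\xi\cdot(\nabla X)\xi)(1-\xi\cdot n).
\]
The last two terms vanish on $\Sigma$, and their integrals over $S$ are $O(T)$. The divergence theorem gives
\begin{equation}
F(\Omega,X)=F(\Omega^\circ,X)+\int(\chi-\chi^\circ)G+O(T),\qquad G=\nabla\cdot Z+X_y . \label{expand}
\end{equation}
This identity does not require the two drops to have equal $m$ and $z$.

Let $X$ be a smooth divergence-free field whose restriction lies in $\V$, and write $\lambda=\lambda(X)$. For a smooth drop, $F(\Omega,X)=-\int_S(H-y-p_*)X\cdot n$. The derivative of this expression at $\Omega_*$ in a compactly supported direction $f$ is $-\lambda\int\varphi Lf=\lambda\beta\int f$. Comparison with (\ref{expand}) shows that $G=\lambda\beta$ on $\Sigma_*$ when $\Omega^\circ=\Omega_*$.

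Now suppose that $z-z_*=O(\eta)$ and $m-m_*=O(\eta^2)$. Then $|G-\lambda\beta|\le C(\eta+|d|)$, and the constant $\lambda\beta$ drops out of (\ref{expand}) because the masses agree. Also $F(\Omega^\circ,X)=-(B-1)\int_{\Omega^\circ}X_y=-(\lambda+O(\eta))\partial_zU$ by (\ref{dU}). With (\ref{control}) and (\ref{coer}), we obtain
\begin{equation}
F(\Omega,X)=-\lambda\,\partial_zU+O(\eta^3+\eta\E^{1/2}+\E). \label{force}
\end{equation}
For the inflow field, $F(\Omega_*,Y)=-p_*$, and (\ref{expand}) gives the cruder bound
\begin{equation}
|F(\Omega,Y)+p_*|\le C(\eta+\E^{1/2}+\E)\le C(\eta+\E/\eta). \label{forceY}
\end{equation}

Next we bound the energy. Fix $N>\max_{[0,\theta_1]}|x|$, and stop each flow when $|x_\eta|$ reaches $N$ or the drop leaves the neighborhood in which (\ref{coer}) holds. Until then, $U-p_*m$ varies by $O(\eta^3)$, by (\ref{fold}) and (\ref{dU}). Subtract $p_*\dot m=p_*Q$ from (\ref{en}) and use (\ref{forceY}). This gives
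\[
\tfrac12\|w\|^2+\E+\nu\int_0^t\|e(w)\|^2\le C\eta^3+C\int_0^t\Big[\nu Q^2+Q\big(\eta+\E/\eta+\|w\|^2\big)\Big],
\]
with norms in $L^2(\Omega(t))$. Since $Qt=O(\eta^2)$ and $\nu Q=O(\eta^3)$, Gronwall's inequality yields
\begin{equation}
\|w\|^2+\E+\nu\int_0^t\|e(w)\|^2\le C\eta^3 . \label{apriori}
\end{equation}
Hence $|\Omega\sd\Omega_{m,z}|=O(\eta^{3/2})$, and the drop does not leave the neighborhood. The error in (\ref{force}) is $O(\eta^{5/2})$, whereas the main term has order $\eta^2$.

To pass to the limit, introduce
\[
v_\eta=\frac\tau\eta\chi w,\qquad e_\eta=\frac\tau\eta\chi e(w),\qquad \iota=\frac1{\tau^2\eta},\qquad\kappa=\frac\nu{\tau\eta}.
\]
If $\hat\nu<\infty$, then $\iota=1$ and $\kappa\to\hat\nu$. If $\hat\nu=\infty$, then $\kappa=1$ and $c_0\eta\le\iota\to0$. Estimate (\ref{apriori}) reads
\begin{equation}
\iota\|v_\eta\|^2+\kappa\int\|e_\eta\|^2d\theta\le C . \label{scaled}
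\end{equation}
We have $\int_\Omega k-\int_{\Omega_*}k=\eta x_\eta\int k\varphi+O(\eta^{3/2})$, and the convective term in (\ref{mom}) is $O(\eta^3)$. So (\ref{mass}) and (\ref{mom}) become
\begin{align}
\big[x_\eta\big]_0^\theta\int_{\Sigma_*}k\varphi&=\int_0^\theta\!\!\int v_\eta\cdot\nabla k+O(\eta^{1/2}), \label{smass}\\
\iota\Big[\int v_\eta\cdot X\Big]_0^\theta+2\kappa\int_0^\theta\!\!\int e_\eta:e(X)&=\lambda(X)\int_0^\theta\mathcal F_\eta+O(\eta^{1/2}), \label{smom}
\end{align}
where $\mathcal F_\eta$ is $\mathcal F$ evaluated at $x_\eta$. Taking $k=y$ in (\ref{mass}) also gives $mx_\eta'=\int v_\eta\cdot e_y+O(\eta)$.

If $\hat\nu<\infty$, then $v_\eta$ is bounded in $L^2$ by (\ref{scaled}). If $\hat\nu=\infty$, it is bounded in space-time $L^2$ after removal of a part that tends to zero in $L^1$, uniformly in time \cite{noteA}. In either case the functions $x_\eta$ are equicontinuous. Along a subsequence the stopping times converge, $x_\eta$ converges uniformly to some $\tilde x$, and $v_\eta$ converges weakly to a field $v$ supported in $\Omega_*$. By (\ref{smass}), $v$ is divergence-free, with $v\cdot n=\tilde x'\varphi$ on $\Sigma_*$ and $v\cdot n=0$ on $D$. Thus $v$ lies in the $L^2$ closure of $\V$ \cite{noteB}, and
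\begin{equation}
\tilde x'=\lambda(v)=\sum_j\lambda_j(v,X_j). \label{sum}
\end{equation}

If $\hat\nu=0$, the viscous term in (\ref{smom}) is $O(\kappa^{1/2})$ and disappears. If $\hat\nu>0$, then $v\in\V$ for almost every $\theta$, and $e_\eta$ converges weakly to $e(v)$ \cite{noteA}. Smooth test fields are dense in $\V$ \cite{noteB}, so we may put $X=X_j$ in the limit of (\ref{smom}). For $\hat\nu<\infty$ this gives
\[
\frac{d}{d\theta}(v,X_j)+\hat\nu\gamma_j(v,X_j)=\lambda_j\mathcal F,
\]
with initial value $(v_0,X_j)$ and with $\mathcal F$ evaluated at $\tilde x$. For $\hat\nu=\infty$ it gives $\gamma_j(v,X_j)=\lambda_j\mathcal F$. Insertion into (\ref{sum}) shows that $\tilde x$ solves (\ref{volt}) or (\ref{ric}). These equations have unique solutions by Gronwall's inequality, so $\tilde x=x$. Since $|x|<N$, the flows are not stopped before $\theta_1$ when $\eta$ is small, and the whole sequence converges.

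For the last assertion of Result 2, let $\Phi$ be harmonic in $\Omega_*$, with normal derivative $\varphi$ on $\Sigma_*$ and $0$ on $D$. Then $\nabla\Phi$ lies in the closure of $\V$, and $(X,\nabla\Phi)=\lambda(X)\|\nabla\Phi\|^2$ for $X\in\V$. Parseval's identity gives $M=\|\nabla\Phi\|^2$. Since $\int\partial_y\Phi=m_*$,
\begin{equation}
M=m_*+\int_{\Omega_*}|\nabla\Phi-e_y|^2>m_* . \label{M}
\end{equation}
The inequality is strict because $\partial_y\Phi=0$ on $D$. If $\sum\gamma_j\lambda_j^2$ were finite, $\nabla\Phi$ would belong to $\V$ and vanish on $D$. Unique continuation would then make $\Phi$ constant, which it is not. Hence $K$ has slope $-\infty$ at $0$, and Result 2 is proved.

We can now compare with Eq.~(\ref{old}). At low viscosity, the picture of a particle on a potential surface is exact in the limit, but the particle has mass $M$. The excess in (\ref{M}) comes from the motion of the liquid relative to its center of mass. Equation (\ref{old}) therefore overestimates both the frequency in the valley and the rate of stretching at the ridge by the factor $(M/m_*)^{1/2}$.

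For $0<\hat\nu<\infty$, no choice of mass and damping constant repairs the equation. Indeed, take $v_0=0$ and $\mathcal F(0)\ne0$. By (\ref{volt}) and the infinite slope of $K$, the quantity $(x'-\mathcal F(0)\theta/M)/\theta^2$ is unbounded as $\theta\to0$. This cannot happen for a smooth system of ordinary differential equations, including the oscillator of Ref.~\cite{cmr}. Viscous memory of this kind is known for linear oscillations of free drops \cite{pros}.

Setting $q=1$ expresses the scales through the flow rate. If $\alpha\ne0$ and $\nu\ll Q^{1/5}$, Eq.~(\ref{pain}) is a rescaled first Painlev\'e equation, and the mass scale $\eta^2$ is $Q^{4/5}$. If $\nu\gg Q^{1/5}$, the Riccati equation (\ref{ric}) applies, and the mass scale is $(\nu Q)^{2/3}$. Results 1 and 2 hold for any value of $\alpha$. For small drops, we can also prove that a critical drop exists and that $\alpha>0$.

\medskip\noindent
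\textbf{Result 3.} \emph{For every sufficiently small $a$ there is a critical drop without overhang such that, as $a\to0$,}
\[
m_*\sim2\pi a,\qquad \cos\psi_*\sim a^2/2,\qquad \beta\to1,\qquad \alpha\sim\pi/a .
\]

The first relation is Tate's law, and the shape used below, a sphere with a catenoidal neck, is classical \cite{ches}. What we need in addition is control of derivatives. Measure lengths in units of the radius of curvature $R$ at the apex, and put $\zeta=R^2$. Let $h$ be the height above the apex and $V$ the volume below that height. The profile equation and its first integral are
\begin{equation}
\psi_s+\frac{\sin\psi}r=2-\zeta h,\qquad \sin\psi=\Big(1-\frac{\zeta h}2\Big)r+\frac{\zeta V}{2\pi r}. \label{prof}
\end{equation}
Allow $\zeta$ to be complex, with $|\zeta-\zeta_0|\le\zeta_0/10$ and $\zeta_0>0$ small. Up to the point $r=1/2$ on the upper half of the drop, the solution is an analytic perturbation of the unit sphere. From there to $r=2\zeta_0$, integrate $dh/dr=\tan\psi$ and $dV/dr=\pi r^2\tan\psi$. As long as $|h|\le3$ and $|V|\le4.5$, Eq.~(\ref{prof}) gives $|\sin\psi|\le0.6$ and $\sin\psi=r+O(\zeta_0/r)$. So $h$ and $V$ differ from their spherical values by $O(\zeta_0|\ln\zeta_0|)$, and these bounds persist.

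At $r=2\zeta_0$ we thus have $\sin\psi=\zeta/(3\zeta_0)+o(1)$. Continue with $\psi$ as the independent variable:
\[
\frac{d\ln r}{d\psi}=-\frac{\cos\psi}{\sin\psi-r(2-\zeta h)},\qquad \frac{dh}{d\psi}=-\frac{r\sin\psi}{\sin\psi-r(2-\zeta h)} .
\]
Since $r=O(\zeta_0)$, this is a regular perturbation of the catenoid. On a complex neighborhood of $\pi/3\le\psi\le2\pi/3$,
\begin{equation}
r/\zeta\to2/(3\sin\psi),\qquad h\to2,\qquad V\to4\pi/3 . \label{lim}
\end{equation}
By Cauchy's estimates, all derivatives in $\ln\zeta$ and $\psi$ converge as well. For real $\zeta$, Eq.~(\ref{prof}) shows that there is no overhang.

Placing the rim at the angle $\psi$ gives $a=\zeta^{1/2}r$, $m=\zeta^{3/2}V$ and $p=\zeta^{-1/2}(2-\zeta h)$. At fixed small $a$ we can solve for $\zeta(\psi)$, and $m/(2\pi a)\to\sin\psi$ in $C^2$. So $m$ has a maximum at some $\psi_*\to\pi/2$, with $d^2m/d\psi^2\sim-2\pi a$. At this maximum $\partial_\psi h\sim-r$ and $\partial_\psi V=O(\zeta^3)$. Hence $d\ln\zeta/d\psi=O(\zeta^3)$ and $dp/d\psi\sim a$. The first integral reads $m=2\pi a\sin\psi-\pi a^2p$, and differentiating it gives $\cos\psi_*\sim a^2/2$.

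To see that this drop is critical, keep its profile and slide the rim upward from the equator. At the equator the drop is nearly a hemisphere and is strictly stable. Suppose that a critical drop first occurs before $\psi_*$ is reached. By (\ref{beta}) its rim lies beyond the waist, at an angle in $(\psi_*,\pi/2)$. Regular axisymmetric solutions of $L\varphi=\mbox{const}$ are spanned by a change of $R$ and a vertical shift. A neutral mode therefore forces the Jacobian $\partial(\ln a,\ln m)/\partial(\ln\zeta,\psi)$ to vanish. By (\ref{lim}) this Jacobian tends to $\frac32\cot\psi$ in $C^1$, so $\psi_*$ is its only zero, a contradiction. The drop at $\psi_*$ is thus stable by continuity, and the tangent to the branch at fixed $a$ is a neutral mode. Formula (\ref{beta}) now gives $\beta\to1$. Finally $|d\psi/dz|=\varphi_s=\beta a/(2\cos\psi_*)\sim1/a$, so $\alpha=-\frac12\beta m_{\rm e}''\sim\pi/a$. This proves Result 3.

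The dynamical result concerns the neighborhood of the critical drop, where the decision to drip is made. It does not cover pinch-off or the large oscillations that follow, so it does not establish chaos for the fluid equations. It is asymptotic in $\eta$, and it applies to flows for as long as they exist, which we have not proved. Its proof rests on the gap (\ref{gap}) and on the balance laws, rather than on the detailed shape of the drop. We therefore expect the same equation near the fold of other pinned capillary surfaces, such as liquid bridges.

\begin{thebibliography}{99}
\bibitem{noteB} Let $\omega(y)$ be the integral of $\varphi$ over the part of $\Sigma_*$ below depth $y$, divided by the area of the cross section at that depth. It is smooth up to the apex, where the curvature is nonzero because the surface is not flat. Also $\omega(0)=\omega'(0)=0$, since $\varphi$ has zero mean and vanishes on the rim. After a smooth extension of $\omega$, the field $X_0=\omega e_y-\frac12\omega'r\,e_r$ is a smooth test field in $\V$ with $\lambda=1$. Compactly supported divergence-free fields are $L^2$-dense among divergence-free fields with zero normal trace \cite{galdi}. Hence the $L^2$ closure of $\V$ consists of all divergence-free fields whose normal trace is $0$ on $D$ and a multiple of $\varphi$ on $\Sigma_*$.

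For density in $H^1$, we may subtract a multiple of $X_0$ and assume $\lambda(X)=0$. Cut $X$ off near $y=0$, using Hardy's inequality, and smooth its normal and tangential components separately. This gives a smooth approximation which is tangent to $\Sigma_*$ and vanishes near $\overline D$. Its divergence $\varrho$ has zero mean and is small in $L^2$. Let $J$ be the Jacobian of the normal coordinates at $\Sigma_*$. Subtract the field $(J^{-1}\int_0^dJ\varrho)\nabla d$, cut off at distance $\delta$ from $\Sigma_*$. This field vanishes on $\Sigma_*$ and has $H^1$ norm $O(\delta^{1/2})$. The remaining divergence has compact support, so Bogovskii's operator \cite{galdi} removes it by a smooth, compactly supported correction that is small in $H^1$. Finally, $\overline{\Omega}_*$ contracts smoothly to its axis and then to a point. The corrected field therefore has a smooth vector potential. Extending the potential gives a divergence-free test field on all of space.
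\end{thebibliography}

\end{document}
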